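\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.17in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathfrak D}
\newcommand{\cK}{\mathcal K}
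\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}

\title[Optimal four-moment bounds for Poisson approximation]
{Optimal four-moment bounds for Poisson approximation,\\
without a lattice condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, on every fixed Poisson chaos, convergence of the first four
moments to those of a centered Poisson law implies convergence in
distribution. No integrality assumption is needed. The same holds, under
vanishing influences, for Rademacher chaoses and for arbitrary degenerate
$U$-statistics, which gives a de Jong theorem with a Poisson limit. The
squared $2$-Wasserstein distance is bounded linearly in the four-moment
defect. For integer-valued functionals with a dominant chaos, we obtain a
total-variation bound that is linear in the defect and quadratic in the
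$L^2$-norm of the lower-order part. A recent theorem of G.~Zheng has the
square root of the defect and the first power of an $L^4$-norm. Our bounds
are optimal up to constants depending only on the order. Finally, we show
that an exactly lattice-valued Poisson or Rademacher chaos of order at least
two never has a small defect relative to its variance. Removing the lattice
condition is therefore necessary for a pure-chaos criterion to apply beyond
order one.
\end{abstract}

\maketitle

\section{Introduction and main results}

For a centered random variable $F$ with moments $m_k(F):=\E[F^k]$, consider
the \emph{moment defect}
\[
 \cD(F):=m_4(F)-3m_2(F)^2-2m_3(F)+m_2(F).
\]
In terms of cumulants, $\cD=\kappa_4-2\kappa_3+\kappa_2$, so $\cD$ vanishes
at every centered Poisson law. If $F=I_1(f)$ is a first-order Poisson
integral with control measure $\mu$, then $\cD(F)=\int f^2(f-1)^2\,d\mu$.
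Rounding $f$ to the indicator of $\{f>1/2\}$ produces a centered Poisson
variable whose mean square distance from $F$ is at most $4\cD(F)$. This
argument assumes nothing about the values of $F$, and its error is linear in
the defect. It leads to the following question.

\medskip
{\bf Question ($\bigstar$):} Does the defect control the distance to a
Poisson law in every chaos order, at a linear rate and without any
integrality assumption?
\medskip

We show that the answer is yes. Section~\ref{S11} reviews earlier work.
Section~\ref{S12} states the main bounds, and Section~\ref{S13} concerns
their optimality and the role of the lattice condition.

\subsection{Fourth moment phenomena and Poisson approximation}\label{S11}
\leavevmode

\smallskip\noi
$\bullet$ {\bf Normal and Gamma targets.}
The fourth moment theorem on Gaussian chaos is due to Nualart and Peccati
\cite{NP05}, and its optimal rate to Nourdin and Peccati \cite{NP15}. Its
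Poisson-space version was proved in \cite{DP18a,DVZ18}, using the spectral
approach of Ledoux \cite{Led12}. For degenerate $U$-statistics, including
Rademacher chaoses, small influences are also required; see de Jong
\cite{dJ90} and the quantitative results \cite{DP17,DK19,Dob26}. Such
criteria depend on the target. Milesis and Zheng \cite{MZ26} showed that on
Poisson chaos no finite number of moments forces a Gamma limit.

\smallskip\noi
$\bullet$ {\bf Poisson targets.}
Moment criteria are known for infinitely divisible laws \cite{Ari13} and for
Bernoulli quadratic forms \cite{BMM}. Peccati \cite{Pec12} obtained
Malliavin--Stein bounds for integer-valued Poisson functionals. The closest
work, and our starting point, is that of Zheng \cite{Zhe26}. Let $F$ be in
the $q$-th Poisson or Rademacher chaos, let $B=\sum_{1\le j<q}B_j$ with $B_j$
in the $j$-th chaos, and put $\eps=\sum_j\|B_j\|_4$. Under the
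\emph{lattice condition} $X:=\theta+F+B\in\N_0$, \cite[Theorem~1.1]{Zhe26}
gives
\begin{equation}\label{old}
 \dTV(X,P_\theta)\le c_\theta\Big[|m_2(F)-\theta|
 +\tfrac{2q-1}{2q}\sqrt{\mathfrak d}+\tfrac23\sqrt{m_2(F)\mathfrak d}
 +b_0\mathfrak d+\eps^2\Big]+\mathfrak R .
\end{equation}
Here $P_\theta$ is a Poisson variable with mean $\theta$,
$c_\theta:=(1-e^{-\theta})/\theta$, $b_0\in\{\frac43,2\}$, and
$\mathfrak R\ge\eps$ is a remainder of first order in $\eps$. On Poisson
space $\mathfrak d=\cD(F)$. On Rademacher space $\mathfrak d$ is $|\cD(F)|$
plus a maximal-influence term. The case $B=0$ yields four-moment criteria for
lattice-valued pure chaoses \cite[Theorems~1.2 and~1.4]{Zhe26}. Without the
lattice condition, that paper establishes Poisson limits for two particular
families \cite[Examples~4.7 and~4.8]{Zhe26}.

\subsection{The main bounds in the two settings}\label{S12}

We write $\cC_q$ for the $q$-th chaos in either of the following settings.

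\smallskip\noi
{\bf (P)} $\eta$ is a Poisson random measure on $\cZ$ with $\sigma$-finite
control $\mu$, and $\cC_q$ consists of the multiple integrals $I_q(f)$ with
$f\in L^2(\mu^q)$ symmetric; see \cite{LP18}. Here we set $\tau(F):=0$.

\smallskip\noi
{\bf (H)} $\omega=(\omega_i)_{i\in I}$ is a finite or countable family of
independent random elements. For finite $A\subseteq I$, put
\[
 \E_A:=\E[\,\cdot\mid\omega_i,\ i\in A],\qquad
 \Pi_A:=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\E_{A'}.
\]
The $\Pi_A$ are the mutually orthogonal projections of the Hoeffding
decomposition. The space $\cC_q$ consists of the degenerate $U$-statistics
$F=\sum_{|J|=q}F_J\in L^2$, where $F_J:=\Pi_JF$. We set
\[
 \iota_i(F):=\sum_{J\ni i}\E[F_J^2],\qquad \tau(F):=\sum_{i}\iota_i(F)^2.
\]
When each $\omega_i$ takes two values, $\cC_q$ is the Rademacher chaos.

\smallskip
In both settings, define
\[
 \Delta(F):=|\cD(F)|+\tau(F),\qquad a(F):=\big(3m_2(F)-2m_3(F)\big)^+ .
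\]
On Poisson space $\Delta(F)=\cD(F)$; see Remark~\ref{rem_pos}. In (H) we have
$\tau(F)\le q\,m_2(F)\sup_i\iota_i(F)$, from which one checks that
$\Delta(F)\le\mathfrak d$ wherever \eqref{old} applies. We write $W_2$ for
the quadratic Wasserstein distance between laws, and set $P_0:=0$.
Throughout, $C_q$ is a finite constant depending only on $q$.

\begin{theorem}[\textsf{Four-moment bound without a lattice condition}]
\label{thm_W}
Let $q\ge1$ and $F\in\cC_q\cap L^4$, in setting {\rm(P)} or {\rm(H)}. Then,
with $a=a(F)$,
\begin{equation}\label{W}
 W_2(F+a,P_a)^2\le C_q\,\Delta(F).
\end{equation}
Moreover, $\dTV(\lfloor F+a+\frac12\rfloor,P_a)\le C_q\Delta(F)$ and
$|a-m_2(F)|\le C_q\sqrt{m_2(F)\Delta(F)}$.
\end{theorem}

\begin{corollary}[\textsf{Four-moment criterion}]\label{cor}
Fix $q\ge1$ and $\lambda>0$, and let $F_n\in\cC_q\cap L^4$. In setting
{\rm(H)}, assume that $\sup_i\iota_i(F_n)\to0$. The following are equivalent.

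\smallskip\noi
{\rm(i)} $\big(m_2(F_n),m_3(F_n),m_4(F_n)\big)\to
(\lambda,\lambda,3\lambda^2+\lambda)$.

\noi
{\rm(ii)} $m_2(F_n)\to\lambda$ and $\cD(F_n)\to0$.

\noi
{\rm(iii)} $F_n+\lambda\to P_\lambda$ in law, and $(F_n^4)_n$ is uniformly
integrable.
\end{corollary}

The next theorem treats the situation of \eqref{old}.

\begin{theorem}[\textsf{Dominant chaos at the optimal rate}]\label{thm_TV}
In setting {\rm(P)} or {\rm(H)}, let $q\ge1$, $F\in\cC_q\cap L^4$,
$B\in\bigoplus_{1\le j<q}\cC_j$ and $\theta>0$. Suppose that
$X:=\theta+F+B\in\N_0$ almost surely, and put $u:=|m_2(F)-\theta|$. Then
\begin{equation}\label{TV}
 \dTV(X,P_\theta)\le c_\theta\Big[u\,\ind_{\{u\ge1/2\}}
 +C_q\big(\Delta(F)+\|B\|_2^2\big)\Big].
\end{equation}
\end{theorem}

Thus, at the cost of the factor $C_q$, both square roots and the whole
remainder $\mathfrak R$ can be deleted from \eqref{old}. The variance
mismatch can be deleted too when it is less than $1/2$. The perturbation $B$
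need only be square-integrable, and the coordinates may have arbitrary laws.

\begin{remark}
The influence term cannot be dropped in (H), by
\cite[Proposition~4.1]{Zhe26}. There is one respect in which our bounds do
not improve on \eqref{old}: its Poisson-space constants are bounded in $q$,
whereas our proof gives constants that grow with $q$. We do not know whether
$C_q$ can be taken independent of $q$ in setting (P).
\end{remark}

\subsection{Optimality and the lattice condition}\label{S13}

In every order, the powers in \eqref{W} and \eqref{TV} are optimal, and so is
the dependence on the Poisson parameter.

\begin{proposition}[\textsf{Optimality}]\label{prop_opt}
There is an absolute constant $c>0$ such that the following hold in setting
{\rm(P)}, for all $q\ge1$ and $\lambda>0$.

\smallskip\noi
{\rm(a)} There are $F_n\in\cC_q\cap L^4$ with $m_2(F_n)\to\lambda$ and
$0<\Delta(F_n)\to0$, such that $W_2(F_n+s,Z)^2\ge\Delta(F_n)$ for every
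$s\in\R$ and every integer-valued $Z$.

\noi
{\rm(b)} There are $X_n=\theta_n+F_n+B_n$ as in Theorem~\ref{thm_TV}, with
$\theta_n\to\lambda$, $m_2(F_n)\to\lambda$, $0<\Delta(F_n)\to0$ and
$\|B_n\|_2^2=o(\Delta(F_n))$, such that
$\dTV(X_n,P_{\theta_n})\ge c\,c_\lambda\Delta(F_n)$.

\noi
{\rm(c)} If $q\ge2$, then {\rm(b)} also holds with the roles of
$\Delta(F_n)$ and $\|B_n\|_2^2$ exchanged.
\end{proposition}

Our last result shows how restrictive the lattice condition is for a pure
chaos.

\begin{theorem}[\textsf{Lattice gap}]\label{thm_gap}
Let $q\ge2$, and let $F\in L^4$ belong to the $q$-th Poisson or Rademacher
chaos. If $F+\theta\in\Z$ almost surely for some $\theta\in\R$, then
$m_2(F)\le C_q\Delta(F)$.
\end{theorem}

Consequently, in orders $q\ge2$, no sequence satisfies both the hypotheses
and the equivalent assertions of \cite[Theorem~1.2 or Theorem~1.4]{Zhe26}.
By contrast, the assertions of Corollary~\ref{cor} hold for suitable
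sequences in every order. Theorem~\ref{thm_gap} does not concern the case
$B\neq0$ of \eqref{old}.

\subsection{A rounding principle}

The proof of \eqref{old} uses exchangeable pairs, and integrality is what
forces their increments to be unit jumps. We instead round each Hoeffding
component, forming the count
\[
 N:=\sum_{|J|=q}\ind_{\{F_J>1/2\}} .
\]
As in \cite{Zhe26}, the defect controls all but the extreme components of
$F^2-F$. We read these components one order at a time. Those of order less
than $q$ show that overlapping summands $F_J$ are rarely large together. The
component of order $q$ then shows that $F_J^2\approx F_J$. It follows that
$\Var(F-N)\le C_q\Delta(F)$, and that $N$ counts rare, almost independent
events. The rate remains linear in total variation because $|k|\le k^2$ for
every integer $k$.

The analysis of $F^2$ follows the tradition of \cite{dJ90,DP17}, and has a
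counterpart for normal limits in the contraction criteria of \cite{DP18b}.
Rounding the coefficients of a nearly Boolean low-degree function is a known
idea in Boolean analysis; see Dinur, Filmus and Harsha \cite{DFH}. Our
treatment of $N$ extends the local Chen--Stein argument \cite{Che75,AGG89}.

\medskip\noi
$\bullet$ {\bf Organization of the paper.}
Section~\ref{S2} reduces both settings to finite product spaces and records
the Chen--Stein bounds. Section~\ref{S3} proves Theorems~\ref{thm_W}
and~\ref{thm_TV} and Corollary~\ref{cor}. Section~\ref{S4} proves
Proposition~\ref{prop_opt} and Theorem~\ref{thm_gap}.

\section{Preliminaries}\label{S2}

We write $x\lesssim y$ for $x\le C_qy$. We also put $[n]:=\{1,\dots,n\}$ and
$\partial g(k):=g(k+1)-g(k)$.

\subsection{Finite product spaces}

Consider setting (H) with $I=[n]$. A variable $G$ has \emph{degree at most
$q$} if $\Pi_AG=0$ whenever $|A|>q$. Let $\omega'$ be an independent copy of
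$\omega$. Write $G^A$ for $G$ with $\omega_i$ replaced by $\omega_i'$ for all
$i\in A$, and set $\nabla_iG:=G-G^{\{i\}}$. If $G\in L^2$ has degree at most
$q$, then
\begin{equation}\label{ES}
 \sum_i\E[(\nabla_iG)^2]=2\sum_A|A|\,\|\Pi_AG\|_2^2\le2q\Var(G).
\end{equation}
For all $G,H\in L^2$, expanding in martingale differences along
$\omega_1,\dots,\omega_n$ gives
\begin{equation}\label{cov}
 \Cov(G,H)=\frac12\sum_i
 \E\Big[\nabla_iG\;\E[\nabla_iH\mid\omega_1,\dots,\omega_i,\omega_i']\Big].
\end{equation}

\begin{lemma}\label{lem_red}
Let $F\in\cC_q\cap L^4$, in setting {\rm(P)} or {\rm(H)}. For each $n$, the
underlying randomness can be realized as a function of finitely many
independent coordinates, so that the following hold.

\noi
{\rm(i)} Every element of $\cC_j$ has degree at most $j$ in these
coordinates.

\noi
{\rm(ii)} The Hoeffding component $F^{(n)}$ of $F$ of order $q$ satisfies
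$\|F^{(n)}-F\|_4\to0$ and $\tau(F^{(n)})\to\tau(F)$.

\noi
In particular, $\Delta(F^{(n)})\to\Delta(F)$ and $a(F^{(n)})\to a(F)$.
\end{lemma}

\begin{proof}
In (H) we may assume $I=\N$. Use $\omega_1,\dots,\omega_{n-1}$, and take the
whole tail $(\omega_i)_{i\ge n}$ as the $n$-th coordinate. Then (i) is clear,
and $F^{(n)}$ is the sum of those $F_J$ for which $J$ has at most one element
$\ge n$. Hence $F^{(n)}\to F$ in $L^2$. The influence of a fixed coordinate
$i<n$ increases to $\iota_i(F)$, and that of the tail tends to zero.
Therefore $\tau(F^{(n)})\to\tau(F)$.

In (P), realize $\eta$ as the projection of a Poisson measure on
$\cZ\times[0,1)$ with control $\mu\otimes\mathrm{Leb}$. Let $\eta_i$ be the
part of $\eta$ with marks in $T_i:=[\frac{i-1}n,\frac in)$. The $\eta_i$ are
independent Poisson measures with control $\mu/n$, and they are our
coordinates. We have
\[
 I_j(f)=\sum_{i_1,\dots,i_j\in[n]}
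 I_j\big(f\otimes\ind_{T_{i_1}\times\dots\times T_{i_j}}\big),
\]
and each summand lies in the range of $\Pi_{\{i_1,\dots,i_j\}}$. This gives
(i), and shows that $F^{(n)}$ collects the terms with distinct indices. So
$\|F^{(n)}\|_2^2=m_2(F)\prod_{l<q}(1-l/n)$, and $F^{(n)}\to F$ in $L^2$. By
symmetry all $n$ influences are equal, whence
$\tau(F^{(n)})\le q^2m_2(F)^2/n$.

It remains to upgrade the convergence to $L^4$. For $\rho\in[0,1]$, put
\[
 F^{(n)}_\rho:=\sum_{A\subseteq[n]}\rho^{|A|}(1-\rho)^{n-|A|}\E_AF
 =\sum_{|A|\le q}\rho^{|A|}\Pi_AF .
\]
This is a polynomial in $\rho$ of degree at most $q$, and the coefficient of
$\rho^q$ is $F^{(n)}$. By interpolation, $F^{(n)}$ is a linear combination of
$F^{(n)}_{l/q}$, $0\le l\le q$, with coefficients depending only on $q$. Each
$F^{(n)}_\rho$ is an average of conditional expectations of $F\in L^4$. Their
fourth powers are therefore uniformly integrable, and so are those of the
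$F^{(n)}$.
\end{proof}

\subsection{Chen--Stein bounds in two distances}

For an $\N_0$-valued $X\in L^2$ with mean $\theta$, let
\[
 \cS(X):=\sup_{g:\ |\partial g|\le1}
 \big|\Cov(X,g(X))-\theta\,\E[\partial g(X)]\big|
 =\sup_{g:\ |\partial g|\le1}\big|\E[Xg(X)-\theta g(X+1)]\big| .
\]

\begin{lemma}\label{lem_CS}
If $\theta>0$, then $\dTV(X,P_\theta)\le c_\theta\,\cS(X)$. For all
$\theta\ge0$, $W_2(X,P_\theta)^2\le2\,\cS(X)$.
\end{lemma}

\begin{proof}
For $A\subseteq\N_0$, the equation
$\theta g(k+1)-kg(k)=\ind_A(k)-\PP(P_\theta\in A)$ has a solution with
$|\partial g|\le c_\theta$; see \cite[Lemma~1.1.1]{BHJ92}. This gives the
first bound.

For the second, let $\psi:\R\to\R$ have a $1$-Lipschitz derivative, so that
$|\partial^2\psi|\le1$. With independent summands, put
\[
 g_t(k):=\E\big[\partial\psi\big(\Bin(k-1,t)+P_{(1-t)\theta}\big)\big]
 \quad(k\ge1),\qquad g_t(0):=g_t(1).
\]
Then $|\partial g_t|\le t$, and
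\[
 \frac{d}{dt}\E\big[\psi\big(\Bin(k,t)+P_{(1-t)\theta}\big)\big]
 =kg_t(k)-\theta g_t(k+1).
\]
Integrating over $t\in[0,1]$ and over the law of $X$, we obtain
$|\E\psi(X)-\E\psi(P_\theta)|\le\cS(X)/2$.

We conclude with Rio's comparison of the Zolotarev and Wasserstein distances
\cite{Rio09,BB25}, whose short proof we include. Couple $X$ and $P_\theta$
monotonically. On the support of this coupling, $v=(y-x)/2$ is a
$1$-Lipschitz function of $z=(x+y)/2$. Extend it to a $1$-Lipschitz function
$\psi'$ on $\R$. On the support,
\[
 \psi(y)-\psi(x)=\int_{-v}^{v}\psi'(z+s)\,ds\ge2v^2-v^2=\tfrac14(y-x)^2 .
\]
Taking expectations gives $\frac14W_2(X,P_\theta)^2\le\cS(X)/2$.
\end{proof}

\section{A unified proof by rounding}\label{S3}

In Sections~\ref{S31} and~\ref{S32} we work in (H) with $I=[n]$, and fix
$F=\sum_{|J|=q}F_J\in L^4$. Each $F_J=\Pi_JF$ is then in $L^4$. We drop $F$
from the notation $m_k,\cD,\tau,\Delta$, and put $\sigma_J:=\|F_J\|_2$. The
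letters $J,K$ denote $q$-element subsets of $[n]$, and juxtaposition denotes
disjoint union.

\subsection{Spectral bounds and overlaps}\label{S31}

For $|A|\le q$ and $1\le j\le q$, define
\[
 V_A:=\sum_{J\supseteq A}\E_A[F_J^2],\qquad
 \cA_j:=\sum_{|A|=j}\E[V_A^2],\qquad
 \cQ:=\sum_J\E\big[F_J^2(F_J-1)^2\big].
\]
Counting subsets gives, for $|A|\le k\le q$,
\begin{equation}\label{tower}
 \sum_{M\supseteq A,\ |M|=k}\E_AV_M=\binom{q-|A|}{k-|A|}V_A .
\end{equation}
We also have
\begin{equation}\label{pairs}
 \sum_{J\cap K\ne\emptyset}\sigma_J^2\sigma_K^2\le\tau,
 \qquad
 \sum_{|J\cap K|=j}\E[F_J^2F_K^2]\le\cA_j .
\end{equation}
The second bound holds because $F_J$ and $F_K$ are conditionally independent
given the coordinates in $J\cap K$.

For pairwise disjoint $A,U,U'$ with $|U|=|U'|$ and $|A|+|U|\le q$, put
\[
 \Gamma_{A,U,U'}:=\sum_L\E_{AUU'}\big[F_{LAU}F_{LAU'}\big],
\]
where $L$ runs over the sets of size $q-|A|-|U|$ disjoint from $AUU'$. Note
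that $\Gamma_{A,\emptyset,\emptyset}=V_A$. By degeneracy, $\Pi_M(F_JF_K)=0$
unless $J\triangle K\subseteq M\subseteq J\cup K$. In that case set
$U=J\setminus K$, $U'=K\setminus J$ and $A=J\cap K\cap M$. For
$1\le|M|\le q$, this yields
\begin{equation}\label{prod}
 \Pi_M(F^2)=\Pi_M(V_M+G_M),\qquad
 G_M:=\sum_{\substack{M=AUU'\\ |U|=|U'|\ge1}}\Gamma_{A,U,U'} .
\end{equation}
Finally, let
\[
 R:=\sum_{1\le|M|<2q}\Pi_M(F^2-F),\qquad
 \cK:=\sum_{s=1}^{q-1}\
 \sum_{\substack{|U|=|U'|=s\\U\cap U'=\emptyset}}
 \E\big[\Gamma_{\emptyset,U,U'}^2\big].
\]

The next lemma starts from the spectral identity of
\cite[Section~3.1]{Zhe26}. We retain the contraction term $\cK$, which is
needed below.

\begin{lemma}\label{lem_top}
We have $\|R\|_2^2+\cK\le\cD+\binom{2q}q\tau$. In particular,
$|m_3-m_2|\lesssim\sqrt{m_2\Delta}$.
\end{lemma}

\begin{proof}
The component of $F^2$ of order $2q$ is $H:=\sum_{J\cap K=\emptyset}F_JF_K$.
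The decomposition $F^2-F=m_2+R+H$ is orthogonal, so
\begin{equation}\label{spec}
 \cD=\|R\|_2^2+\|H\|_2^2-2m_2^2,\qquad m_3-m_2=\E[FR].
\end{equation}
In the expansion of $\|H\|_2^2$, only pairs $(J,K)$ and $(J',K')$ with the
same union contribute. Splitting this union by its intersections with the
four sets, we get
\[
 \|H\|_2^2=\sum_{s=0}^q\ \sum_{U,U',L,L'}
 \E\big[F_{LU}F_{LU'}F_{L'U}F_{L'U'}\big].
\]
The inner sum is over pairwise disjoint sets with $|U|=|U'|=s$ and
$|L|=|L'|=q-s$. Each of the values $s=0$ and $s=q$ contributes
$\sum_{J\cap K=\emptyset}\sigma_J^2\sigma_K^2\ge m_2^2-\tau$.

Let $1\le s\le q-1$. For fixed $U,U'$, put
$\gamma_L:=\E_{UU'}[F_{LU}F_{LU'}]$. By conditional independence, the summand
above equals $\E[\gamma_L\gamma_{L'}]$. Its sum over disjoint $L,L'$ is
therefore
\[
 \E\big[\Gamma_{\emptyset,U,U'}^2\big]
 -\sum_{L\cap L'\ne\emptyset}\E[\gamma_L\gamma_{L'}].
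\]
We have $\gamma_L^2\le\E_U[F_{LU}^2]\,\E_{U'}[F_{LU'}^2]$, and the two factors
are independent. So $\|\gamma_L\|_2\le\sigma_{LU}\sigma_{LU'}$, and
\[
 |\E[\gamma_L\gamma_{L'}]|\le\tfrac12\big(\sigma_{LU}^2\sigma_{L'U'}^2
 +\sigma_{LU'}^2\sigma_{L'U}^2\big).
\]
If $L\cap L'\neq\emptyset$, then $LU$ meets $L'U'$. A given intersecting pair
arises in this way from at most $\binom qs^2$ quadruples. By \eqref{pairs},
the subtracted terms total at most $\binom qs^2\tau$. Summing over $s$ gives
$\|H\|_2^2\ge2m_2^2+\cK-\binom{2q}q\tau$. Both claims now follow from
\eqref{spec}.
\end{proof}

\begin{remark}\label{rem_pos}
With Lemma~\ref{lem_red}, this recovers the inequality $\cD\ge0$ on Poisson
chaos, noted in \cite{Zhe26}.
\end{remark}

\begin{proposition}\label{prop_key}
We have
\begin{equation}\label{key}
 \cQ+\sum_{j=1}^{q-1}\cA_j\lesssim\Delta
 \qquad\text{and}\qquad
 \Big|m_3-\sum_J\E[F_J^3]\Big|\lesssim\Delta .
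\end{equation}
\end{proposition}

\begin{proof}
For $1\le k\le q$, put $e_k:=\Delta+\sum_{1\le j<k}\cA_j$. We first show that
\begin{equation}\label{two}
 \sum_{|M|=k}\E[G_M^2]\lesssim e_k,\qquad
 \sum_{|M|=k}\|V_M-\Pi_MV_M\|_2^2\lesssim e_k .
\end{equation}

The number of terms in $G_M$ is bounded in terms of $q$, so we may treat them
separately. Those with $A=\emptyset$ have $1\le|U|=k/2\le q-1$, and
contribute at most $\cK\lesssim\Delta$. If $A\ne\emptyset$, then
$1\le|A|<k$, and Cauchy--Schwarz gives $\Gamma_{A,U,U'}^2\le V_{AU}V_{AU'}$.
The two factors are conditionally independent given the coordinates in $A$.
By \eqref{tower},
\[
 \sum_{U,U'}\E\big[\Gamma_{A,U,U'}^2\big]
 \le\E\Big[\Big(\sum_U\E_AV_{AU}\Big)^2\Big]\lesssim\E[V_A^2].
\]
Summing over $A$ proves the first bound in \eqref{two}.

Next, $V_M-\Pi_MV_M$ is a signed sum of the nonnegative variables $\E_AV_M$
with $A\subsetneq M$. For $A\ne\emptyset$, \eqref{tower} gives
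\[
 \sum_{M\supseteq A,\ |M|=k}(\E_AV_M)^2
 \le\Big(\sum_{M\supseteq A,\ |M|=k}\E_AV_M\Big)^2\lesssim V_A^2 .
\]
For $A=\emptyset$, \eqref{pairs} gives
\[
 \sum_{|M|=k}(\E V_M)^2=\sum_{J,K}\binom{|J\cap K|}{k}\sigma_J^2\sigma_K^2
 \lesssim\tau .
\]
This completes the proof of \eqref{two}.

By \eqref{prod},
\[
 V_M-\Pi_MF=\Pi_MR+(V_M-\Pi_MV_M)-\Pi_MG_M .
\]
Lemma~\ref{lem_top} and \eqref{two} therefore give
$\sum_{|M|=k}\|V_M-\Pi_MF\|_2^2\lesssim e_k$. For $k<q$ the left side is
$\cA_k$, so induction on $k$ yields $e_q\lesssim\Delta$. For $k=q$ we have
$V_M=F_M^2$, and the left side is $\cQ$. This proves the first bound in
\eqref{key}.

For the second, \eqref{prod} gives
\[
 m_3-\sum_{|M|=q}\E[F_M^3]=\sum_{|M|=q}\E[F_MG_M]
 =\sum_{|M|=q}\E[(F_M-F_M^2)G_M]+\sum_{|M|=q}\E[F_M^2G_M].
\]
The first sum on the right is at most
$(\cQ\sum_M\E[G_M^2])^{1/2}\lesssim\Delta$ in absolute value. For the second,
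use
\[
 \big|\E[F_M^2\Gamma_{A,U,U'}]\big|
 \le\frac12\sum_L\E\big[F_M^2(F_{LAU}^2+F_{LAU'}^2)\big].
\]
The set $J=LAU$ meets $M$ in $AU$, a nonempty proper subset of $M$. Each pair
$(M,J)$ arises from at most $2^q$ choices of $(A,U,U',L)$, and likewise for
$J=LAU'$. By \eqref{pairs}, the total is
$\lesssim\sum_{j<q}\cA_j\lesssim\Delta$.
\end{proof}

\subsection{The rounded count and its perturbations}\label{S32}

Put
\[
 \xi_J:=\ind_{\{F_J>1/2\}},\qquad N:=\sum_J\xi_J,\qquad
 \vartheta:=\E[N],\qquad N_i:=\sum_{J\ni i}\xi_J,
\]
and
\[
 b:=\sum_{J\cap K\ne\emptyset}\E[\xi_J]\E[\xi_K]+\sum_i\E[N_i(N_i-1)].
\]

\begin{proposition}[\textsf{Structure}]\label{prop_count}
We have $\Var(F-N)+b+|\vartheta-a(F)|\lesssim\Delta$.
\end{proposition}

\begin{proof}
For $x\in\R$ and $\xi=\ind_{\{x>1/2\}}$, one has
\begin{equation}\label{elem}
 \xi\le4x^2,\qquad |x-\xi|\le2|x(x-1)|,\qquad
 |\xi-3x^2+2x^3|\le8x^2(x-1)^2 .
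\end{equation}
The last inequality reduces to $1+2y\le8y^2$ for
$y=\max(x,1-x)\ge\frac12$.

The variable $F-N$ has degree at most $q$. For $|J|=q$ we have
$\Pi_J(F-N)=\Pi_J(F_J-\xi_J)$. For $1\le|A|<q$ we have
$\Pi_A(F-N)=-\Pi_A\sum_{J\supseteq A}\E_A\xi_J$, and this last sum lies
between $0$ and $4V_A$. Hence
\[
 \Var(F-N)\le4\cQ+16\sum_{j=1}^{q-1}\cA_j .
\]
Since $\sum_iN_i(N_i-1)=\sum_{J\ne K}|J\cap K|\xi_J\xi_K$, the bounds
\eqref{pairs} and \eqref{elem} give $b\le16\tau+16q\sum_{j<q}\cA_j$. Finally,
$|\vartheta-3m_2+2\sum_J\E[F_J^3]|\le8\cQ$, and $\vartheta\ge0$. The
proposition now follows from \eqref{key}.
\end{proof}

The next lemma shows that the Chen--Stein identity for $N$ survives an
integer-valued perturbation of bounded degree. The cost is linear in the
variance of the perturbation.

\begin{lemma}\label{lem_pert}
Let $Y\in L^2$ be integer-valued and of degree at most $q$, and put $X:=N+Y$.
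For every $g:\Z\to\R$ with $|\partial g|\le1$,
\[
 \big|\Cov(X,g(X))-\vartheta\,\E[\partial g(X)]\big|\lesssim b+\Var(Y).
\]
\end{lemma}

\begin{proof}
Put $y_i:=\nabla_iY$ and $O_i:=(N_i-1)^+$. Since $y_i$ is an integer,
\eqref{ES} gives the first bound below. The second follows from
$O_i^2\le N_i(N_i-1)$.
\begin{equation}\label{small}
 \sum_i\E|y_i|\le\sum_i\E[y_i^2]\le2q\Var(Y),\qquad\sum_i\E[O_i^2]\le b .
\end{equation}

\emph{The covariance with $Y$.} We have
\[
 |\nabla_ig(X)|\le|y_i|+N_i+N_i^{\{i\}}\le2+|y_i|+O_i+O_i^{\{i\}}.
\]
Apply \eqref{cov} with $G=g(X)$ and $H=Y$. Conditional expectation contracts
$L^1$ and $L^2$, so Cauchy--Schwarz and \eqref{small} give
\[
 |\Cov(Y,g(X))|\lesssim\sum_i\E\big[|y_i|+y_i^2+O_i^2\big]
 \lesssim b+\Var(Y).
\]

\emph{The covariance with $N$.} The variable $X^J$ has the law of $X$ and is
independent of $\xi_J$. Therefore
\[
 \Cov(N,g(X))-\vartheta\,\E[\partial g(X)]
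 =\sum_J\E\big[\xi_J\big(g(X)-g(X^J+1)\big)\big].
\]
On $\{\xi_J=1\}$,
\[
 |g(X)-g(X^J+1)|\le|Y-Y^J|
 +\sum_{K\ne J,\ K\cap J\ne\emptyset}\xi_K
 +\sum_{K\cap J\ne\emptyset}\xi_K^J .
\]
Since $\xi_K^J$ is independent of $\xi_J$, the last two sums contribute at
most $b$ in total.

For the remaining term, put $J_{>i}:=\{j\in J:j>i\}$, define $J_{\ge i}$
likewise, and telescope:
\[
 Y-Y^J=\sum_{i\in J}\big(Y^{J_{>i}}-Y^{J_{\ge i}}\big).
\]
In the $i$-th term, exchange $\omega_j$ and $\omega_j'$ for $j\in J_{>i}$.
Since $y_i$ is a function of $(\omega,\omega_i')$ only, this gives
\[
 \E\big[\xi_J\,|Y^{J_{>i}}-Y^{J_{\ge i}}|\big]
 =\E\big[\xi_J^{J_{>i}}\,|y_i|\big]=\E\big[|y_i|\,\E_{[i]}\xi_J\big].
\]
Summing over $J$ and $i\in J$, and using \eqref{small}, we obtain
\[
 \sum_J\E\big[\xi_J|Y-Y^J|\big]\le\sum_i\E\big[|y_i|\,\E_{[i]}N_i\big]
 \le\sum_i\E\big[|y_i|(1+\E_{[i]}O_i)\big]\lesssim b+\Var(Y).\qedhere
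\]
\end{proof}

\subsection{Proofs of the main bounds}

\begin{proof}[Proof of Theorem~\ref{thm_W}]
Suppose first that the product space is finite. Lemma~\ref{lem_pert} with
$Y=0$ and Proposition~\ref{prop_count} give $\cS(N)\lesssim\Delta$. By
Lemma~\ref{lem_CS}, $W_2(N,P_\vartheta)^2\lesssim\Delta$. Adding an
independent Poisson variable shows that
\begin{equation}\label{param}
 W_2(P_s-s,P_t-t)^2\le|s-t|\qquad(s,t\ge0).
\end{equation}
Hence, by Proposition~\ref{prop_count},
\[
 W_2(F,P_a-a)\le\Var(F-N)^{1/2}+W_2(N,P_\vartheta)+|\vartheta-a|^{1/2}
 \lesssim\sqrt\Delta .
\]
By Lemma~\ref{lem_top}, $|a-m_2|\le2|m_3-m_2|\lesssim\sqrt{m_2\Delta}$.

In general, apply these estimates to the variables $F^{(n)}$ of
Lemma~\ref{lem_red}, and let $n\to\infty$, using \eqref{param}. Finally,
$\lfloor F+a+\frac12\rfloor\ne P_a$ implies $|F+a-P_a|\ge\frac12$. In an
optimal coupling, this event has probability at most $4W_2(F+a,P_a)^2$.
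\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Clearly (iii) implies (i), and (i) implies (ii). Assume (ii). Then
$\Delta(F_n)\to0$, so $a(F_n)\to\lambda$ by Theorem~\ref{thm_W}. This gives
$m_3(F_n)\to\lambda$, and then $m_4(F_n)\to3\lambda^2+\lambda$. By \eqref{W}
and \eqref{param}, $F_n+\lambda\to P_\lambda$ in law. Convergence in law,
together with convergence of the fourth moments, gives uniform integrability
of $(F_n^4)_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_TV}]
Again let the product space be finite first. Put $\delta:=\Delta+\|B\|_2^2$
and $Y:=X-N$. Then $Y$ is integer-valued, has degree at most $q$, and
satisfies $\E[Y]=\theta-\vartheta$. By Proposition~\ref{prop_count},
$b+\Var(Y)\lesssim\delta$. So Lemma~\ref{lem_pert} yields
\[
 \cS(X)\le|\theta-\vartheta|+C_q\delta .
\]
The same lemma with $g(k)=k$ gives $|\Var(X)-\vartheta|\lesssim\delta$. Since
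$\Var(X)=m_2+\|B\|_2^2$, there is a constant $C$, depending only on $q$, such
that
\begin{equation}\label{mean}
 |\theta-\vartheta|\le u+C\delta .
\end{equation}
By Lemma~\ref{lem_CS}, this proves \eqref{TV} when $u\ge\frac12$.

Let $u<\frac12$. If $C\delta>\frac14$, then \eqref{mean} gives
$|\theta-\vartheta|\le3C\delta$. Otherwise $|\E Y|\le\frac34$, and since $Y$
is an integer,
\[
 |\E Y|\le\E[Y^2]\le\Var(Y)+\tfrac34|\E Y| .
\]
Thus $|\theta-\vartheta|\le4\Var(Y)\lesssim\delta$. In both cases \eqref{TV}
follows from Lemma~\ref{lem_CS}.

In general, use Lemma~\ref{lem_red} to write
$X=\theta+F^{(n)}+(F-F^{(n)}+B)$. The term in parentheses is centered, has
degree at most $q-1$, and tends to $B$ in $L^2$. Apply the finite case and
let $n\to\infty$, noting that $u\mapsto u\ind_{\{u\ge1/2\}}$ is upper
semicontinuous.
\end{proof}

\section{Examples and the lattice gap}\label{S4}

\subsection{Optimality of the rates}

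We use the product blocks of \cite[Corollary~1.9]{Zhe26}. For $s>0$ and
$\ell\in\N$, let $\alpha:=(s/\ell)^{1/q}$. Let $Z_{ij}$, for $i\le\ell$ and
$j\le q$, be the Poisson counts of disjoint sets of measure $\alpha$. Put
\[
 S_s:=\sum_{i=1}^\ell\prod_{j=1}^qZ_{ij},\qquad
 G_s:=\sum_{i=1}^\ell\prod_{j=1}^q(Z_{ij}-\alpha)\in\cC_q .
\]
Then $S_s-s-G_s\in\bigoplus_{1\le j<q}\cC_j$ and
$\kappa_2(G_s)=\kappa_3(G_s)=s$. As $\ell\to\infty$,
\[
 \kappa_4(G_s)=s(1+3\alpha)^q-\frac{3s^2}{\ell}\to s,\qquad
 \|S_s-s-G_s\|_2^2=s\big[(1+\alpha)^q-1\big]-\frac{s^2}\ell\to0 .
\]
By Theorem~\ref{thm_W}, $G_s\to P_s-s$ in $W_2$. Hence $S_s\to P_s$ in law,
and so in total variation. Below, primes denote independent copies built on
disjoint sets.

\begin{proof}[Proof of Proposition~\ref{prop_opt}]
In each part we let $\ell\to\infty$ and then $t\downarrow0$. A diagonal
choice of $\ell$ and $t$ gives the required sequence.

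(a) Let $F=G_\lambda+\frac12G_t'$. As $\ell\to\infty$, $\cD(F)\to t/16$, and
$F$ converges in $W_2$ to a translate of $P_\lambda+\frac12P_t'$. This limit
is carried by two cosets of $\Z$ at distance $\frac12$. Each has mass at
least $p:=\PP(P_t'\text{ is odd})=(1-e^{-2t})/2$. The squared distance from
any translate of the limit to any integer-valued law is therefore at least
\[
 p\min_x\big[x^2+(\tfrac12-x)^2\big]=p/8 .
\]
As $t\downarrow0$, this is asymptotic to twice $t/16$.

(b) Let $X=S_\lambda+2S_t'$. Then $F=G_\lambda+2G_t'$,
$\theta=\lambda+2t$ and $m_2(F)=\lambda+4t$. As $\ell\to\infty$, we have
$\cD(F)\to4t$, $\|B\|_2\to0$ and $X\to P_\lambda+2P_t'$ in total variation.
Let $\pi$ be the mass function of $P_\lambda$. The mass functions of
$P_\lambda+2P_t'$ and $P_{\lambda+2t}$ differ by
$t[\pi(k-2)-2\pi(k-1)+\pi(k)]$, up to an error $O(t^2)$ in $\ell^1(\N_0)$.
Hence
\[
 \dTV(P_\lambda+2P_t',P_{\lambda+2t})=\frac t2\,\phi(\lambda)+O(t^2),\qquad
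 \phi(\lambda):=\lambda^{-2}\,\E\big|(P_\lambda-\lambda)^2-P_\lambda\big| .
\]
The event $\{P_\lambda=0\}$ gives $\phi(\lambda)\ge e^{-\lambda}$. The central
limit theorem and Fatou's lemma give
$\liminf_{\lambda\to\infty}\lambda\phi(\lambda)>0$. So
$\inf_{\lambda>0}\phi(\lambda)/c_\lambda>0$, which proves (b).

(c) Let $X=S_\lambda+2P_t'$, where $P_t'$ is the count of a further set of
measure $t$. Since $q\ge2$, we have $F=G_\lambda$. As $\ell\to\infty$,
$\cD(F)\to0$ and $\|B\|_2^2\to4t$, and $X$ has the same limit as in (b).
\end{proof}

\begin{remark}
(i) The parameter $a(F)$ in \eqref{W} cannot be replaced by the variance. For
$F=(1+t)(P_1-1)$ with $t\downarrow0$, we have $\cD(F)\sim t^2$. The laws of
$F+m_2(F)$ and $P_{m_2(F)}$ give masses $e^{-1}$ and $e^{-(1+t)^2}$ to their
atoms near zero. Their squared $W_2$-distance is thus at least of order $t$.

(ii) The first term in \eqref{TV} cannot be omitted. For $q=1$ and
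$X=P_\lambda+1$, both $\Delta(F)$ and $B$ vanish, but $X$ is not Poisson.
\end{remark}

\subsection{Lattice-valued chaoses of higher order}

\begin{proof}[Proof of Theorem~\ref{thm_gap}]
We describe $F$ by a symmetric kernel $h$ and a measure $\nu$. In the Poisson
case, write $F=I_q(h)/q!$ and put $\nu:=\mu$. In the Rademacher case, encode
the coordinates by Bernoulli variables $\beta_i$ with means
$p_i\in(0,\frac12]$, and write
\[
 F=\sum_Jh_J\prod_{i\in J}(\beta_i-p_i).
\]
Put $\nu:=\sum_ip_i\delta_i$, and view $h$ as a symmetric function vanishing
on the diagonals. In both cases $h\in L^2(\nu^q)$ and
$m_2(F)\le\int h^2\,d\nu^q$. For a $(q-1)$-tuple $x$, let
$v(x):=\int h(x,y)^2\,\nu(dy)$. Also let
$\Lambda:=\{h<0\}\cup\{h\ge2^{q+1}\}$.

\smallskip
\emph{Step 1.} We show, without using the lattice condition, that
\begin{equation}\label{ker}
 \int_\Lambda h^2\,d\nu^q+\int v^2\,d\nu^{q-1}\lesssim\Delta(F).
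\end{equation}
Restricting $h$ to $W^q$ amounts to conditioning on the randomness in $W$. As
$W$ increases to the whole space, the resulting variables converge to $F$ in
$L^4$, their values of $\tau$ converge to $\tau(F)$, and the left side of
\eqref{ker} converges monotonically. We may therefore assume that there are
finitely many Rademacher coordinates, or that $\mu(\cZ)<\infty$.

In the Rademacher case, the event that $\beta_i=1$ for all $i\in J$ has
probability $\prod_{i\in J}p_i$. On it, $F_J=h_J\prod_{i\in J}(1-p_i)$. If
$J$ corresponds to a point of $\Lambda$, this value is negative or at least
$2$, so $F_J^2(F_J-1)^2\ge4^{-q}h_J^2$. Similarly, if $|A|=q-1$ and
$\beta_i=1$ for all $i\in A$, then $V_A\ge4^{-q}v(A)$. The left side of
\eqref{ker} is thus $\lesssim\cQ+\cA_{q-1}$, and Proposition~\ref{prop_key}
applies because $q\ge2$.

In the Poisson case, use $F^{(n)}$ from Lemma~\ref{lem_red}. Its component
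indexed by $[q]$ is $\int h\,d\bigotimes_{i\le q}(\eta_i-\mu/n)$. If
$\eta_i=\delta_{z_i}$ for all $i\le q$, this component equals
\[
 h_n(z):=\int h\,d\bigotimes_{i\le q}(\delta_{z_i}-\mu/n),
\]
and $h_n\to h$ almost everywhere. Each $\eta_i$ consists of a single point,
located in $dz$, with probability $w_n\,\mu(dz)$, where
$w_n:=e^{-\mu(\cZ)/n}/n$. Keeping only these configurations and using
symmetry, we get
\begin{align*}
 \cQ(F^{(n)})&\ge\binom nq w_n^q\int h_n^2(h_n-1)^2\,d\mu^q,\\
 \cA_{q-1}(F^{(n)})&\ge\binom n{q-1}w_n^{q-1}
 \int\Big((n-q+1)\,w_n\int h_n(x,y)^2\,\mu(dy)\Big)^2\mu^{q-1}(dx).
\end{align*}
Fatou's lemma, Proposition~\ref{prop_key} and Lemma~\ref{lem_red} now give
\[
 \int h^2(h-1)^2\,d\mu^q+\int v^2\,d\mu^{q-1}\lesssim\Delta(F).
\]
Since $(h-1)^2\ge1$ on $\Lambda$, this proves \eqref{ker}.

\smallskip
\emph{Step 2.} We return to the original $F$ and use the lattice condition.
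Iterated differences of $F$, obtained by adding points or by switching
coordinates from $0$ to $1$, are almost surely integers for $\nu$-almost
every choice of points. This follows from the Mecke formula in the Poisson
case, and from $0<p_i<1$ in the Rademacher case.

The $q$-fold difference is $h$, so $h$ is integer-valued. In particular
$|h|\le h^2$, and $h(x,\cdot)\in L^1(\nu)$ for almost every $x$. The
$(q-1)$-fold difference at $x$ is
\[
 \int h(x,y)\,\eta(dy)-d(x)\quad\text{or}\quad\sum_kh(x,k)\beta_k-d(x),
 \qquad\text{where } d(x):=\int h(x,y)\,\nu(dy).
\]
The uncompensated term is almost surely a finite sum of integers. Hence
$d(x)\in\Z$ for almost every $x$.

If $v(x)<1$, then $|d(x)|\le v(x)$ forces $d(x)=0$, and so
\[
 \int h^+(x,y)\,\nu(dy)=\int h^-(x,y)\,\nu(dy)
 \le\int(h^2\ind_\Lambda)(x,y)\,\nu(dy).
\]
Outside $\Lambda$ we have $h^2\le2^{q+1}h^+$. It follows that
$v(x)\le(1+2^{q+1})\int(h^2\ind_\Lambda)(x,y)\,\nu(dy)$. If instead
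$v(x)\ge1$, then $v(x)\le v(x)^2$. Integrating over $x$ and applying
\eqref{ker}, we conclude that
$m_2(F)\le\int v\,d\nu^{q-1}\lesssim\Delta(F)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm_gap} does not extend to all product spaces. Let
$\omega_1,\dots,\omega_n$ be uniform on a set of size $m$, with
$\binom n2/m\to\lambda$. The birthday statistic
$\sum_{i<j}(\ind_{\{\omega_i=\omega_j\}}-1/m)$ is lattice-valued and
degenerate of order two. Its influences vanish, and its moments converge to
those of $P_\lambda-\lambda$.
\end{remark}

\end{document}
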